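\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Stable non-displaceability and non-contractible trajectories]{Stably non-displaceable subsets and non-contractible trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasaki conjectured that stable non-displaceability of a compact subset $X$ of a closed symplectic manifold determines the Biran-Polterovich-Salamon capacity of $X\times T^n$. We prove the stable form of this conjecture and its converse: the capacities all have the conjectured values if and only if $X\times T^n$ is non-displaceable for every $n$. Under the same assumption we compute the capacity when the torus is replaced by any closed Riemannian manifold. There is no restriction on the symplectic manifold, and the proofs use no Floer theory. They rest on a construction which turns the absence of periodic trajectories into a displacement.
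\end{abstract}

\maketitle

\section{Introduction}

A compact subset of a symplectic manifold is \textit{displaceable} if a compactly supported Hamiltonian isotopy moves it off itself. The energy-capacity inequality \cite{HZ} produces periodic trajectories from a displacement. Non-displaceability is expected to force periodic trajectories too, this time non-contractible ones. Results in this direction usually assume a particular reason for non-displaceability, such as the non-vanishing of a Floer homology. In this paper we obtain the trajectories from stable non-displaceability itself.

We first recall the capacity which measures them. Let $Y$ be a compact subset of an open symplectic manifold $U$ and let $\alpha\in[S^1,U]$. Following Biran, Polterovich and Salamon \cite{BPS}, let $C_{BPS}(U,Y;\alpha)\in[0,\infty]$ be the infimum of the numbers $K>0$ such that every $H\in C_c^\infty(S^1\times U)$ with $H|_{S^1\times Y}\geq K$ has a 1-periodic trajectory in the class $\alpha$. The basic computation is the following.

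\begin{thm}[\cite{BPS}, \cite{W}]\label{weber}
Let $B^\ast\Sigma$ be the open unit cotangent ball bundle of a closed connected Riemannian manifold $\Sigma$, and let $l_\alpha$ be the least length of a loop in a non-trivial class $\alpha\in[S^1,\Sigma]$. Then $C_{BPS}(B^\ast\Sigma,\Sigma;\alpha)=l_\alpha$.
\end{thm}

Kawasaki \cite{K} asked how much of this is due to non-displaceability, and proposed the following setting. Let $T^n=\R^n/\Z^n$ also denote the zero section of $T^\ast T^n=\R^n\times T^n$. For $R\in(\R_{>0})^n$ put $I_R^n=\prod_i(-R_i,R_i)$. For a compact subset $X$ of a closed symplectic manifold $M$ and $e\in\Z^n$, put
\[C(M,X,R;e)=C_{BPS}\bigl(M\times I_R^n\times T^n,X\times T^n;(0_M,e)\bigr),\]
where $0_M$ is the class of contractible loops in $M$. The set $X$ is \textit{$n$-stably displaceable} if $X\times T^n$ is displaceable in $M\times T^\ast T^n$.

\begin{conj}[\cite{K}]\label{conj}
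If $X$ is $n$-stably non-displaceable, then
\[C(M,X,R;e)=\sum_{i=1}^nR_i|e_i|\]
for all $R\in(\R_{>0})^n$ and $e\in\Z^n$.
\end{conj}

Using a theorem of Polterovich \cite{P}, Kawasaki proved the analogous statement with invariant measures in place of periodic trajectories. For a heavy subset of a monotone symplectic manifold, he bounded $C(M,X,R;e)$ by twice the conjectured value plus a constant. Kawasaki and Orita \cite{KO} obtained the exact value for $n=1$ and the standard Lagrangian torus in a symplectic torus. Related cases were treated by Ishiguro \cite{Is} and by Gong and Xue \cite{GX}, who also extended Theorem \ref{weber} to Finsler metrics. All of these existence results for periodic trajectories use Floer homology.

An $n$-stably displaceable set is also $(n+1)$-stably displaceable. We call $X$ \textit{$\infty$-stably displaceable} if it is $n$-stably displaceable for some $n$, and \textit{$\infty$-stably non-displaceable} otherwise. Our main theorem is the following.

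\begin{thm}\label{main}
For a compact subset $X$ of a closed connected symplectic manifold $M$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is $\infty$-stably non-displaceable.
\item $C(M,X,R;e)=\sum_{i=1}^nR_i|e_i|$ for all $n$, $R$ and $e$.
\item $C(M,X,R;e)<\infty$ for all $n$, $R$ and $e$.
\end{enumerate}
\end{thm}

If (1) fails, then so does the assumption of Conjecture \ref{conj} for all large $n$. Hence we obtain the following.

\begin{cor}
For each pair $(M,X)$, Conjecture \ref{conj} holds for all but finitely many $n$.
\end{cor}

We do not prove Conjecture \ref{conj} for each fixed $n$, because our construction gives no bound on the dimension of the stabilizing torus. Theorem \ref{main} shows that a counterexample would have to be an $n$-stably non-displaceable set which becomes displaceable after further stabilization.

The assumption (1) involves only tori, but it controls all cotangent bundles.

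\begin{thm}\label{cotangent}
Let $X$ be an $\infty$-stably non-displaceable compact subset of a closed connected symplectic manifold $M$. For every closed connected Riemannian manifold $\Sigma$ and every non-trivial $\alpha\in[S^1,\Sigma]$,
\[C_{BPS}\bigl(M\times B^\ast\Sigma,X\times\Sigma;(0_M,\alpha)\bigr)=l_\alpha.\]
\end{thm}

\begin{exam}
If $M=X$ is a point, the assumption says that the zero section of $T^\ast T^n$ is non-displaceable \cite{LS}, and we recover Theorem \ref{weber}. Heavy subsets are $\infty$-stably non-displaceable \cite{EP}. Thus Theorem \ref{cotangent} applies, for instance, to the Clifford torus in $\mathbb{C}P^m$.
\end{exam}

Both theorems come from a method of constructing displacements, whose simplest form is the next statement.

\begin{thm}\label{criterion}
Let $Y$ be a compact subset of a closed connected symplectic manifold $W$. Suppose that there is a smooth homotopy of Hamiltonian functions $H^s\colon[0,1]\times W\to\R$, $s\in[0,1]$, such that
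\begin{itemize}
\item $H^0=0$, and $H^1>0$ on $[0,1]\times Y$;
\item for every $s$ and every contractible closed trajectory $x\colon[0,1]\to W$ of $H^s$, we have $\int_0^1\partial_sH^s(t,x(t))\,dt\leq0$.
\end{itemize}
Then $Y$ is $\infty$-stably displaceable.
\end{thm}

The integral is the rate of change of the action of $x$. Homotopies along which no action increases are a standard means of bounding spectral invariants, and hence of showing that a set is not heavy. Theorem \ref{criterion} says that such a homotopy yields an actual displacement. The converse holds after stabilization (Proposition \ref{converse}). In this sense periodic trajectories are the only obstruction to stable displacement.

The proof uses generating functions whose values are Hamiltonian functions on $W$. The new step is Proposition \ref{key}. By adding variables, it turns monotonicity along contractible closed trajectories into monotonicity along all critical trajectories. The form of the new variables is modelled on the broken trajectory method of Chaperon \cite{C} and Laudenbach and Sikorav \cite{LS}. The guiding principle, that moving the graph of a map away from the diagonal costs nothing, is close to the way Allais and Arlove \cite{AA} obtain Legendrian spectral selectors from orderability. The passage from a monotone loop to a displacement extends the suspension argument of Entov and Polterovich \cite[Theorem 2.1]{EP}.

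Section \ref{prelim} fixes conventions. Section \ref{families} introduces families of Hamiltonian functions and uses them to displace sets. We prove Theorem \ref{criterion} in Section \ref{proof criterion}, the implication (1)$\Rightarrow$(2) of Theorem \ref{main} in Section \ref{proof main}, and Theorem \ref{cotangent} in Section \ref{proof cotangent}. Section \ref{displaceable} treats stably displaceable subsets and proves (3)$\Rightarrow$(1).

\section{Preliminaries}\label{prelim}

We define $X_H$ by $\omega(X_H,\cdot)=-dH$. Cotangent bundles carry the form $dp\wedge dq$, so that $\dot q=\partial_pH$ and $\dot p=-\partial_qH$.

It is convenient to allow jumps in time. A \textit{Hamiltonian function} on $W$ is a function $H\colon\R\times W\to\R$ for which there are times $t_0<\dots<t_k$ such that $H$ vanishes for $t\notin[t_0,t_k]$ and is smooth up to the boundary on each $(t_{j-1},t_j)\times W$. When $H$ depends smoothly on parameters, the times $t_j$ are fixed. A function on $[0,1]\times W$ or on $W$ is regarded as a Hamiltonian function which vanishes for $t\notin[0,1]$. This applies in particular to constants.

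A \textit{trajectory} of $H$ is a continuous, piecewise smooth solution $x\colon\R\to W$ of $\dot x=X_{H_t}(x)$. The map $\phi_H\colon x(-\infty)\mapsto x(+\infty)$ is a Hamiltonian diffeomorphism. We call $x$ \textit{contractible} if $x(-\infty)=x(+\infty)$ and the resulting loop is contractible.

From now on $W$ is closed and connected. Let $\Pi$ be the space of homotopy classes of paths in $W$ relative to their endpoints. The endpoint map $\Pi\to W\times W$ is a covering, and we give $\Pi$ the pull-back of a product Riemannian metric. The classes of constant paths form a compact subset $\Delta\subset\Pi$. A trajectory $x$ has a class $[x]\in\Pi$, and $x$ is contractible if and only if $[x]\in\Delta$.

\section{Families of Hamiltonian functions and displaceability}\label{families}

\begin{defi}
A \textit{family} with $N\geq0$ variables is a pair $(Q,F)$, where $Q$ is a non-degenerate quadratic form on $\R^N$ and $F^\theta$ is a Hamiltonian function on $W$ depending smoothly on $\theta\in\R^N$. We require $F$, $\partial_\theta F$ and $d_xF$ to be bounded. A pair $(\theta,x)$ is \textit{critical} if $x$ is a trajectory of $F^\theta$ and
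\begin{equation}\label{critical}
dQ(\theta)+\int_\R\partial_\theta F^\theta(t,x(t))\,dt=0.
\end{equation}
\end{defi}

The trajectory in a critical pair need not be closed.

\begin{defi}
A \textit{path} consists of families $(Q,F^s)$, depending smoothly on $s\in[0,1]$, with fixed $Q$ and with bounds uniform in $s$. The \textit{speed} of a critical pair $(\theta,x)$ of $(Q,F^s)$ is
\[\int_\R\partial_sF^{s,\theta}(t,x(t))\,dt.\]
The path is \textit{descending} if all critical pairs have speed at most $0$. It is \textit{weakly descending} if this holds for the critical pairs with $x$ contractible. It is a path \textit{from $G$ to $G'$}, for Hamiltonian functions $G$ and $G'$, if $F^{0,\theta}=G$ and $F^{1,\theta}=G'$ for all $\theta$.
\end{defi}

We use the following facts without further comment.
\begin{itemize}
\item By \eqref{critical}, $\theta$ is bounded on critical pairs. Hence the set of critical triples $(s,\theta,x)$ of a path is compact.
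\item We may \textit{stabilize} a family or a path by replacing $Q(\theta)$ with $Q(\theta)+Q'(\theta')$, where $Q'$ is non-degenerate and $F$ does not depend on $\theta'$. Critical pairs then have $\theta'=0$, and their speeds are unchanged.
\item Paths with matching ends can be concatenated, after a non-decreasing change of parameter which is constant near the ends.
\item If $G\geq G'$, the linear path from $G$ to $G'$ is descending for any $Q$.
\end{itemize}

\begin{prop}\label{suspension}
Let $Y\subset W$ be compact and let $f\in C^\infty(W)$ be equal to a constant $c>0$ near $Y$. If there is a descending path from $0$ to $f$ with $N$ variables, then a Hamiltonian diffeomorphism of $W\times T^\ast T^{N+1}$ moves $Y\times T^{N+1}$ off $W\times T^{N+1}$. In particular, $Y$ is $(N+1)$-stably displaceable.
\end{prop}

\begin{proof}
Append the linear path from $f$ to $c$. Along it, trajectories starting in $Y$ are constant and have speed $0$. We obtain a path $(Q,F^s)$ from $0$ to $c$, which we take to be constant near $s=0,1$. Then $F^s-cs$ depends smoothly on $s\in S^1=\R/\Z$, and its critical pairs with $x(-\infty)\in Y$ have speed at most $-c$.

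Put $K=\zeta(\theta)(F^s-cs)$, where $\zeta\in C_c^\infty(\R^N,[0,1])$ and $|d\zeta|\leq1$. The integral of $|\partial_\theta K|$ along any curve is bounded by a constant $C$ independent of $\zeta$. Take $\zeta=1$ near $\{|dQ|\leq C\}$. Then this cut-off changes neither the critical pairs nor their speeds.

Regard $K$ as a Hamiltonian function on $W\times T^\ast\R^N\times T^\ast S^1$ which is independent of the momenta $(p,p_s)$. Its flow preserves $\theta$ and $s$, and moves the $W$-component along a trajectory $x$ of $K^{s,\theta}$. Let $L=\{p=-dQ(\theta)\}\subset T^\ast\R^N$. A point of $Y\times L\times S^1$ is sent by $\phi_K$ to a point with
\[p=-dQ(\theta)-\int_\R\partial_\theta K(t,x(t))\,dt,\qquad p_s=-\int_\R\partial_sK(t,x(t))\,dt.\]
If $p=0$, then $p_s\geq c$. Thus
\begin{equation}\label{linear}
\phi_K(Y\times L\times S^1)\cap\bigl(W\times\{p=0\}\times S^1\bigr)=\emptyset.
\end{equation}
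The points of $Y\times L\times S^1$ with $\theta\in\operatorname{supp}\zeta$ sweep out a compact set, and the others do not move. So we may cut $K$ off in the momenta, making its support compact and keeping \eqref{linear}.

The Lagrangian subspaces $\{p=0\}$ and $L$ are transverse. Choose linear symplectic coordinates $(p',q')$ in which they are $\{p'=0\}$ and $\{q'=0\}$. In these coordinates $K$ is supported in $W\times D^N\times T^\ast S^1$ for some square $D=(-r,r)^2$.

It remains to transplant \eqref{linear} to a torus. Let $u\colon S^1\to\R$ have only the critical points $0$ and $\frac12$, with $u'(q)=q$ near $0$ and $u'(q)=\frac12-q$ near $\frac12$. The curve $\gamma=\{p=\lambda u'(q)\}\subset T^\ast S^1$ is Hamiltonian isotopic to the zero section. For large $\lambda$, the maps
\[(p',q')\mapsto\Bigl(\sqrt\lambda\,p',\frac{q'+p'}{\sqrt\lambda}\Bigr),\qquad
(p',q')\mapsto\Bigl(\sqrt\lambda\,p',\frac12+\frac{q'-p'}{\sqrt\lambda}\Bigr)\]
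are disjoint symplectic embeddings of $D$ in $T^\ast S^1$. Both pull the zero section back to $\{p'=0\}$ and $\gamma$ back to $\{q'=0\}$. Their products give $2^N$ disjoint copies of $D^N$ in $T^\ast T^N$, one around each point of $\gamma^N\cap T^N$. Place a copy of $K$ over each of them and extend by zero. By \eqref{linear}, the resulting Hamiltonian diffeomorphism moves $Y\times\gamma^N\times S^1$ off $W\times T^N\times S^1$. Since $\gamma^N$ is Hamiltonian isotopic to $T^N$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{proof criterion}

The main step is the following proposition.

\begin{prop}\label{key}
If there is a weakly descending path from $0$ to $G$, then for every $\epsilon>0$ there is a descending path from $0$ to $G-\epsilon$.
\end{prop}

We construct an operation on families which moves the endpoints of a critical trajectory by an amount depending only on its position in $\Pi$. It preserves speeds, so it can be applied to a whole descending path. Its strength is small but does not depend on the family to which it is applied. This uniformity allows an induction in finitely many steps.

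\subsection{Choice of constants}
Subtract $\epsilon s$ from the given path and call the result $(Q,F^s)$. Its contractible critical pairs have speed at most $-\epsilon$. Let $\Gamma\subset\Pi$ be the set of classes $[x]$ of the critical triples $(s,\theta,x)$ of non-negative speed. Then $\Gamma$ is compact and disjoint from $\Delta$. Choose $\eta>0$ and a non-negative function $\chi\in C_c^\infty(\Pi)$ such that
\begin{itemize}
\item $\chi=0$ on the $\eta$-neighborhood of $\Delta$;
\item on the $\eta$-neighborhood of $\Gamma$, $\chi$ is at least the maximal speed of the path.
\end{itemize}

Embed $W$ in $\R^d$. Choose $\rho>0$ so small that the open $2\rho$-neighborhood $V$ of $W$ has a smooth retraction onto $W$ with bounded derivative. By means of this retraction, a path in $V$ has a class in $\Pi$. If the polygon with vertices $a=(a_0,\dots,a_k)\in(\R^d)^{k+1}$ lies in $V$, let $[a]\in\Pi$ be its class. This class depends smoothly on $a$, and locally it depends only on $a_0$ and $a_k$.

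Choose $\kappa\in C_c^\infty(\R^d\times\R^d,[0,1])$ supported in the set of pairs joined by a segment in $V$. We require $\kappa=1$ near every pair contained in a closed $\rho$-ball centered on $W$. Put
\[P_k(a)=\chi([a])\prod_{j=1}^k\kappa(a_{j-1},a_j),\]
extended by zero. This is a smooth function with compact support. Each $a_j$ occurs in at most two of the factors $\kappa$. Hence
\begin{equation}\label{uniform}
|\partial_{a_j}P_k|\leq\Lambda
\end{equation}
for a constant $\Lambda$ \textit{independent of $j$ and $k$}.

Choose $c_W$ so that, for all $b\in\R^d$, the Hamiltonian vector field of $x\mapsto\langle b,x\rangle$ on $W$ has Euclidean length at most $c_W|b|$. Finally choose $\tau>0$, the reciprocal of an integer, with
\[\tau\Lambda<1,\qquad c_W\tau\Lambda\leq\rho/4.\]
We also take $\tau$ so small that prolonging a path in $W$ at both ends by straight segments of length at most $c_W\tau\Lambda$ moves its class in $\Pi$ by less than $\eta$.

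\subsection{An operation on families}
Let $(Q',E)$ be any family. Choose consecutive closed intervals $I_0,\dots,I_k$ such that $E$ vanishes for $t$ outside $J=I_1\cup\dots\cup I_{k-1}$ and
\[|I_j|\cdot\sup|X_E|\leq\rho/4\qquad(0\leq j\leq k).\]
Let $\mu_j$ be the indicator function of $I_j$ divided by $|I_j|$. Fix $\beta\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $\lambda\in[0,1]$ and $\sigma\in[0,\tau]$, we define a family $\cT_{\lambda,\sigma}E$ with additional variables $a,b\in(\R^d)^{k+1}$. Its quadratic form is $Q'(\theta)-\sum_j\langle a_j,b_j\rangle$, and its Hamiltonian functions are
\[E^\theta(t,x)+\lambda\sum_{j=0}^k\mu_j(t)\beta(b_j)\langle b_j,x\rangle+\sigma P_k(a).\]
The required bounds hold, and $\cT_{0,0}E$ is a stabilization of $E$.

\begin{lem}\label{operation}
Let $((\theta,a,b),x)$ be a critical pair of $\cT_{\lambda,\sigma}E$.
\begin{enumerate}
\item If $\sigma=0$, then $b=0$.
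\item If $\lambda=1$, then $x$ agrees on $J$ with a trajectory $y$ of $E^\theta$, and $(\theta,y)$ is a critical pair of $E$. Moreover, $P_k(a)=\chi([a])$ and $\operatorname{dist}([a],[y])<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The $a_j$-component of \eqref{critical} is
\begin{equation}\label{b equation}
b_j=\sigma\,\partial_{a_j}P_k(a).
\end{equation}
This proves (1). Let $\lambda=1$. By \eqref{uniform} we have $|b_j|\leq\tau\Lambda<1$. So $\beta=1$ near $b_j$, and the $b_j$-component of \eqref{critical} is
\[a_j=\frac1{|I_j|}\int_{I_j}x(t)\,dt.\]
The length of $x$ over each $I_j$ is at most $\rho/4+c_W\tau\Lambda\leq\rho/2$. Therefore $x(I_{j-1}\cup I_j)$, $a_{j-1}$ and $a_j$ lie in one closed $\rho$-ball $B_j$ centered on $W$. It follows that all the factors $\kappa$ in $P_k$ equal $1$ near $a$. Thus $P_k=\chi([\,\cdot\,])$ near $a$, and \eqref{b equation} gives
\[b_1=\dots=b_{k-1}=0.\]
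Hence $x$ agrees on $J$ with a trajectory $y$ of $E^\theta$. Since $E$ vanishes outside $J$, the $\theta$-component of \eqref{critical} says that $(\theta,y)$ is critical.

Parametrize the polygon by $J$ so that it passes through $a_j$ at a time $t_j\in I_j$, where $t_0$ and $t_k$ are the endpoints of $J$. On $[t_{j-1},t_j]$ both the polygon and $y$ lie in $B_j$. So the linear homotopy between them stays in $V$. It moves the endpoints by at most $c_W\tau\Lambda$, because this number bounds the length of $x$ over $I_0$ and over $I_k$. The choice of $\tau$ gives $\operatorname{dist}([a],[y])<\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We show for $s=0,\tau,2\tau,\dots,1$ that there is a descending path which starts at $0$ and ends at a stabilization of $(Q,F^s)$. For $s=0$ take the constant path.

Suppose that $(Q',E^r)$, $r\in[0,1]$, is such a path for some $s<1$. Stabilize all the families $F^{s+u}$, $u\in[0,\tau]$, so that $E^1=F^s$. Choose intervals $I_j$ which serve for all $E^r$ and all $F^{s+u}$. Consider the following five paths, whose ends match.
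\begin{enumerate}
\item $\cT_{\lambda,0}0$, with $\lambda$ going from $0$ to $1$. Critical pairs have $b=0$, so their speed is $0$.
\item $\cT_{1,\sigma}0$, with $\sigma$ going from $0$ to $\tau$. The speed is $P_k(a)=\chi([a])$. The trajectory $y$ in Lemma \ref{operation} is constant, so $[a]$ is within $\eta$ of $\Delta$ and the speed is $0$.
\item $\cT_{1,\tau}E^r$, with $r$ going from $0$ to $1$. The speed equals that of the critical pair $(\theta,y)$ of $E^r$, which is at most $0$.
\item $\cT_{1,\tau-u}F^{s+u}$, with $u$ going from $0$ to $\tau$. The speed is $v-\chi([a])$, where $v$ is the speed of the critical pair $(\theta,y)$ of $F^{s+u}$. If $v<0$, this is negative. If $v\geq0$, then $[y]\in\Gamma$ and $\chi([a])\geq v$.
\item $\cT_{\lambda,0}F^{s+\tau}$, with $\lambda$ going from $1$ to $0$. Again $b=0$ and the speed is $0$.
\end{enumerate}
Their concatenation is a descending path from $0$ to a stabilization of $(Q,F^{s+\tau})$. This completes the induction.
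\end{proof}

\begin{cor}\label{weak}
Let $Y\subset W$ be compact and let $f\in C^\infty(W)$ be equal to a constant $c>0$ near $Y$. If there is a weakly descending path from $0$ to $f$, then $Y$ is $\infty$-stably displaceable.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} with $\epsilon=c/2$, and then Proposition \ref{suspension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The homotopy $H^s$ is a weakly descending path with no variables. Choose $f\in C^\infty(W)$ which is a positive constant near $Y$ and satisfies $f\leq H^1_t$ for all $t\in[0,1]$. Append the linear path from $H^1$ to $f$ and apply Corollary \ref{weak}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}

The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) is Proposition \ref{infinite} below. Here we prove (1)$\Rightarrow$(2). If $e=0$, the constant trajectories outside the support of a Hamiltonian function show that the capacity is $0$. So let $e\neq0$ and put $h=\sum_iR_i|e_i|$.

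\begin{prop}\label{torus}
Let $H\in C_c^\infty(S^1\times M\times I_R^n\times T^n)$ satisfy $H\geq h$ on $S^1\times X\times T^n$. If $H$ has no 1-periodic trajectory in the class $(0_M,e)$, then $X$ is $\infty$-stably displaceable.
\end{prop}

As in \cite{Ir} and \cite{K}, we compose with a flow whose trajectories represent $-e$. We then translate the support of $H$ in the $p$-direction.

\begin{proof}
Choose $R'$ with $0<R'_i<R_i$ such that $H$ is supported over $I_{R'}^n$. Put $h'=\sum_iR'_i|e_i|<h$ and $\sigma_0=h'+\max|H|$. Choose $w\in\R^n$ with $e\cdot w=1$. For a large number $A$ let
\[W=M\times(\R/A\Z)^n\times T^n,\qquad Y=X\times\{0\}\times T^n.\]
Take a smooth function $g\colon\R/A\Z\to\R$ such that $g(u)=-u$ for $u\in[-h',\sigma_0+h']$ and $\max g<h$. For $\sigma\in[0,\sigma_0]$, the set $U_\sigma=M\times(\sigma w+I_{R'}^n)\times T^n$ is embedded in $W$. Define
\[G^\sigma(t,x,p,q)=g(e\cdot p)-\max g+H(t,x,p-\sigma w,q+te),\]
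where the last term is extended by zero outside $U_\sigma$.

Outside $U_\sigma$ the flow of $G^\sigma$ preserves $p$. Hence $U_\sigma$ and its complement are invariant. On $U_\sigma$ we have $g(e\cdot p)=-e\cdot p$. Thus, if $(x,p,q)(t)$ is a trajectory of $G^\sigma$ in $U_\sigma$, then $(x(t),p(t)-\sigma w,q(t)+te)$ is a trajectory of $H$. Since $\pi_1(U_\sigma)\to\pi_1(W)$ is injective, a contractible trajectory in $U_\sigma$ would give a 1-periodic trajectory of $H$ in the class $(0_M,e)$. So all contractible trajectories of $G^\sigma$ lie outside $U_\sigma$, where $\partial_\sigma G^\sigma=0$.

The choice of $\sigma_0$ gives $G^{\sigma_0}\leq0$ everywhere. On the other hand, $G^0\geq h-\max g>0$ on $Y$. Take the linear homotopy from $0$ to $G^{\sigma_0}$, followed by $G^\sigma$ with $\sigma$ going from $\sigma_0$ to $0$. It satisfies the assumptions of Theorem \ref{criterion}. Hence $Y\times T^N$ is displaceable in $W\times T^\ast T^N$ for some $N$.

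Lift the displacing isotopy to the covering space $M\times T^\ast T^{n+N}$. The lift displaces $X\times T^{n+N}$, and we may cut it off outside a neighborhood of the track of this compact set.
\end{proof}

Proposition \ref{torus} shows that (1) implies $C(M,X,R;e)\leq h$. For the opposite inequality, let $0<\delta<1$ and consider
\[p\mapsto(1-\delta)h\cdot\max\bigl\{0,\,1-\delta-\max_i|p_i|/R_i\bigr\}.\]
Its derivative along the vector $\bar w=(R_i\operatorname{sgn}e_i)_i$ has absolute value at most $(1-\delta)h$. Mollifying, we obtain $H\in C_c^\infty(I_R^n)$ with $dH(\bar w)<h=e\cdot\bar w$ everywhere, and with $H(0)$ as close to $h$ as we wish. Since $dH$ never equals $e$, the Hamiltonian function $H(p)$ has no 1-periodic trajectory in the class $(0_M,e)$. Thus $C(M,X,R;e)\geq h$, and (2) follows.\qed

\section{Non-contractible trajectories on cotangent bundles}\label{proof cotangent}

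For a general $\Sigma$ there is no circle action with which to compose. Instead we use discretized loops in $T^\ast\Sigma$ as the variables of a family. The next lemma plays the role of the linking argument of Hofer and Viterbo \cite{HV}.

\begin{lem}\label{linking}
Let $Y\subset W$ be compact and let $B$ be a closed manifold. Let $S^{s,b,\xi}$ be Hamiltonian functions on $W$ which vanish for $t\notin[0,1]$, depend smoothly on $(s,b,\xi)\in[0,1]\times B\times\R^m$, and equal the constant $-|\xi|^2$ for large $|\xi|$. Assume the following.
\begin{enumerate}
\item If $x$ is a contractible trajectory of $S^{s,b,\xi}$ along which $\int_0^1d_{(b,\xi)}S\,dt=0$, then $\int_0^1\partial_sS\,dt\leq0$ along $x$.
\item For some $b_0\in B$, with $t$ ranging over $[0,1]$,
\[\sup_{\xi,\,t,\,x\in W}S^{0,b_0,\xi}(t,x)<\inf_{b,\,t,\,x\in Y}S^{1,b,0}(t,x).\]
\end{enumerate}
Then $Y$ is $\infty$-stably displaceable.
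\end{lem}

\begin{proof}
Choose $c_0<c_1$ strictly between the two sides of (2). Embed $B$ in some $\R^l$ with $b_0=0$. Let $u\geq0$ be a smooth function on $\R^l$ which vanishes only on $B$, equals $\operatorname{dist}(\cdot,B)^2$ on a tubular neighborhood $\pi\colon U\to B$, and equals $|y|^2$ for large $|y|$. Take $\kappa\in C_c^\infty(U,[0,1])$ equal to $1$ near $B$, and put
\[\tilde S^{s,y,\xi}=Ku(y)-|\xi|^2+\kappa(y)\bigl(S^{s,\pi(y),\xi}+|\xi|^2\bigr).\]
For large $K$, the derivative of $\tilde S$ along the normal rays is positive on $U\setminus B$. Off $\operatorname{supp}\kappa$ the function $\tilde S$ does not depend on $s$. Hence $\tilde S$ satisfies (1) with $y$ in place of $b$.

For large $K$ we also have $\inf_{y,t}\tilde S^{1,y,0}(t,x)>c_1$ for $x\in Y$. So there is $f\in C^\infty(W)$, equal to $c_1$ near $Y$, with $f<\inf_{y,t}\tilde S^{1,y,0}(t,\cdot)$ everywhere. We claim that, for small $\epsilon>0$, large $K'$ and $t\in[0,1]$,
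\begin{equation}\label{comparison}
c_0+K'|y|^2-\epsilon|\xi|^2\geq\tilde S^0,\qquad\tilde S^1\geq f+\epsilon|y|^2-K'|\xi|^2.
\end{equation}
For small $\epsilon$, the function $\tilde S^0+\epsilon|\xi|^2-c_0$ is negative at $y=0$ and tends to $-\infty$ as $|\xi|\to\infty$. So it is negative for all $y$ in a neighborhood of $0$. It is bounded above by a multiple of $1+|y|^2$ everywhere, and the first inequality follows. The same argument applied to $f+\epsilon|y|^2-\tilde S^1$, with $y$ and $\xi$ exchanged, gives the second.

Interpolate linearly from the first function in \eqref{comparison} to $\tilde S^0$, follow $\tilde S^s$, and interpolate linearly to the last function. The derivative in the parameter is non-positive on both linear pieces. Call the parameter of the whole homotopy $s$ again. Its functions have the form $a(s)|y|^2-a'(s)|\xi|^2+F^s$, where $a,a'>0$ and $F^s$ is bounded together with its first derivatives in $(y,\xi,x)$.

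In the variables $\theta=(\sqrt{a(s)}\,y,\sqrt{a'(s)}\,\xi)$ the quadratic form is fixed. By the chain rule, this change of variables preserves the critical pairs and their speeds. We have obtained a weakly descending path from $c_0$ to $f$. Subtract $c_0$ and apply Corollary \ref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cotangent}]
Write $l=l_\alpha$ and identify $T^\ast\Sigma$ with $T\Sigma$. A function of $|p|$ whose slope has absolute value less than $l$ has no 1-periodic trajectory in the class $(0_M,\alpha)$. Such functions show that the capacity is at least $l$.

For the upper bound, suppose that $H$ is supported in $\{|p|\leq r_0\}$ with $r_0<1$, that $H\geq l$ on $S^1\times X\times\Sigma$, and that $H$ has no 1-periodic trajectory in the class $(0_M,\alpha)$. We show that $X$ is $\infty$-stably displaceable.

\smallskip
\textit{Step 1: a homotopy on $M\times T^\ast\Sigma$.}
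Choose $R_1\in(r_0,1)$ and $0<\delta<R_1-r_0$. Put $R_0=1+\max|H|/l$ and $R_s=(1-s)R_0+sR_1$. Let $\nu$ be a smooth convex function with $\nu(u)=\max\{u,0\}$ for $|u|\geq\delta$. Let $\psi\geq0$ be a smooth function which vanishes on $[0,R_0+\delta]$ and equals $r^2/2-lr$ for large $r$. Define
\[G^s=H-l\bigl(R_s+\nu(|p|-R_s)\bigr)-\psi(|p|),\qquad V^s=G^s+|p|^2/2.\]
The functions $V^s$ are supported in a fixed compact set. With $2c=l(1-R_1)>0$, we have
\begin{equation}\label{ends}
G^0\leq-l|p|\ \text{ everywhere},\qquad G^1\geq2c\ \text{ on }X\times\Sigma.
\end{equation}

We claim that $\partial_sG^s=\partial_sV^s$ vanishes along every 1-periodic trajectory of $G^s$ in the class $(0_M,\alpha)$. On the invariant set $\{|p|\leq r_0\}$ the flow is that of $H$, so there is no such trajectory there. Elsewhere $r=|p|$ is constant along trajectories. If $\partial_sG^s\neq0$, then $\nu'(r-R_s)<1$ and $\psi'(r)=0$. The trajectory then projects to a geodesic of length $l\nu'(r-R_s)<l$, which cannot represent $\alpha$. This proves the claim.

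\smallskip
\textit{Step 2: discretization.}
Let $v(q,q')\in T_q\Sigma$ be smooth on $\Sigma\times\Sigma$ and equal to $\exp_q^{-1}q'$ near the diagonal. For a large integer $k$ and $q=(q_j)_{j\in\Z/k}\in B=\Sigma^k$, put
\[v_j=v(q_j,q_{j+1}),\qquad E(q)=\frac k2\sum_j\operatorname{dist}(q_j,q_{j+1})^2.\]
Let $C=\max|\partial_sV^s|>0$. If $E(q)<3Ck^{1/4}$, then consecutive points are at distance $O(k^{-3/8})$, so they span a closed geodesic polygon. Let $\mathcal O$ be the open set of those $q$ with $E(q)<3Ck^{1/4}$ whose polygon represents $\alpha$.

Fix a smooth function $\varrho_0\colon[0,\infty)\to[0,C]$ with $\varrho_0(0)=0$, $0\leq\varrho_0'\leq1$ and $\varrho_0=C$ on $[2C,\infty)$. Define a smooth function $\varrho$ on $B$ by $\varrho=\varrho_0(k^{-1/4}E)$ on $\mathcal O$ and $\varrho=C$ elsewhere.

Embed $\Sigma$ isometrically in $\R^d$. For $p=(p_j)\in(\R^d)^k$, let $p_j^\top$ be the orthogonal projection of $p_j$ to $T_{q_j}\Sigma$. For $t\in I_j=[\frac{j-1}k,\frac jk]$, $1\leq j\leq k$, and $x\in M$, put
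\begin{align*}
S^{s,q,p}(t,x)={}&\beta(p)\Bigl(V^s(t,x,q_j,p_j^\top)-\frac{|p_j|^2}2-k\langle p_j,v_j\rangle+(1-s)\varrho(q)-cs\Bigr)\\
&-(1-\beta(p))\frac{|p|^2}{2k}.
\end{align*}
Here $\beta(p)=\beta_0(p/L)$, where $\beta_0$ has compact support, takes values in $[0,1]$ and equals $1$ on the unit ball.

Along any curve $x(t)$, the integral of $S$ is $-|p|^2/2k$ plus the product of $\beta$ with a function of at most linear growth and bounded $p$-derivative. The $p$-derivative of this product is bounded independently of $L\geq1$. We can therefore fix $L$, depending on $k$, so that $\beta=1$ near every $p$ at which $\int_0^1\partial_pS\,dt=0$.

We apply Lemma \ref{linking} with $W=M$, $Y=X$ and $\xi=p/\sqrt{2k}$. Let $b_0$ consist of equally spaced points on a shortest closed geodesic in the class $\alpha$. There $k|v_j|=l$, so \eqref{ends} gives
\[S^{0,b_0,p}\leq\varrho(b_0)\leq k^{-1/4}l^2/2.\]
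Also $S^{1,q,0}\geq c$ on $X$ for all $q$. Thus assumption (2) of the lemma holds for large $k$.

\smallskip
\textit{Step 3: assumption (1) of the lemma.}
Suppose that it fails for arbitrarily large $k$. For each such $k$ we have $(s,q,p)$ and a contractible trajectory $x$ with $\int_0^1d_{(q,p)}S\,dt=0$ and
\begin{equation}\label{positive}
\sum_j\int_{I_j}\partial_sV^s(t,x(t),q_j,p_j^\top)\,dt>\varrho(q)+c.
\end{equation}
Then $\varrho(q)<C$, so $q\in\mathcal O$. The $p_j$-equation shows that $p_j=p_j^\top$ and
\begin{equation}\label{q step}
v_j=\int_{I_j}\partial_pG^s(t,x(t),q_j,p_j)\,dt.
\end{equation}
In particular $kv_j=-p_j+O(1)$. Here and below the constants are independent of $j$ and $k$.

Now vary $q_j$, transporting $p_j$ in parallel. Let $P$ denote parallel transport from $q_{j-1}$ to $q_j$. By the Jacobi equation, the covariant derivatives of $v_j$ and $v_{j-1}$ with respect to $q_j$ are $-\mathrm{id}+O(|v_j|^2)$ and $P^{-1}+O(|v_{j-1}|^2)$. The gradient of $E$ with respect to $q_j$ is $k(Pv_{j-1}-v_j)$. Put
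\[\lambda=(1-s)k^{-1/4}\varrho_0'(k^{-1/4}E(q))\in[0,k^{-1/4}],\qquad z_j=p_j-\lambda kv_j.\]
The $q_j$-equation becomes
\begin{equation}\label{p step}
z_j-Pz_{j-1}=-\int_{I_j}\nabla_qG^s(t,x(t),q_j,p_j)\,dt+r_j,
\end{equation}
where $\nabla_qG^s=\nabla_qV^s$ is the horizontal gradient and $r_j=O(|p_j||v_j|^2+|p_{j-1}||v_{j-1}|^2)$. The total error is small, because
\[\sum_j|p_j||v_j|^2\leq2E(q)\bigl(\max_j|v_j|+O(k^{-1})\bigr)=O(k^{-1/8}).\]
Hence $\max_j|z_j|-\min_j|z_j|$ is bounded. By \eqref{positive} and the compactness of the support of $V^s$, at least one $p_j$ is bounded. Since $z_j=(1+\lambda)p_j+O(\lambda)$, all $p_j$ are bounded. Consequently $v_j=O(k^{-1})$, $r_j=O(k^{-2})$ and $z_j-p_j=O(k^{-1/4})$.

The loops $x$, and the loops in $T\Sigma$ interpolating the points $(q_j,z_j)$ at the times $j/k$, are therefore uniformly Lipschitz. Pass to a subsequence along which they converge uniformly and $s$ converges. The equation for $x$, together with \eqref{q step} and \eqref{p step} summed in local coordinates, converges to the integral form of Hamilton's equations for $G^s$. So the limit is a 1-periodic trajectory of $G^s$, and its class is $(0_M,\alpha)$. By Step 1, the left side of \eqref{positive} tends to $0$. This contradicts $c>0$.

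Thus Lemma \ref{linking} applies for large $k$, and $X$ is $\infty$-stably displaceable.
\end{proof}

\section{Stably displaceable subsets}\label{displaceable}

The following proposition completes the proof of Theorem \ref{main}. It is the argument of \cite[Proposition 3.3.2]{BPS} and \cite[Proposition 1.7]{K}, applied after stabilization.

\begin{prop}\label{infinite}
Let $X\subset M$ be $k$-stably displaceable. Put $n=k+1$ and $e=(0,\dots,0,1)$. Then $C(M,X,R;e)=\infty$ when all $R_i$ are sufficiently large.
\end{prop}

\begin{proof}
For large $R_1,\dots,R_k$, the set $X\times T^k$ is displaced by a smooth Hamiltonian function $G$ with compact support in $(0,1)\times M\times I^k_{(R_1,\dots,R_k)}\times T^k$. For $R_n>\max|G|$, choose $\beta\in C_c^\infty(-R_n,R_n)$ with $\beta=1$ near $0$ and $|\beta'|\max|G|<1$. Then $G'=\beta(p_n)G$ displaces a neighborhood $U$ of $X\times T^n$. Its trajectories satisfy $|\dot q_n|<1$, so none of them represents $(0_M,e)$.

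Take $f\in C_c^\infty(U)$ equal to $1$ on $X\times T^n$, and write $\phi^t$ for time-$t$ maps. The isotopy $\phi_{\lambda f}^t\phi_{G'}^t$ is generated by $\lambda f+G'_t\circ(\phi_{\lambda f}^t)^{-1}$. This function extends smoothly and periodically in $t$, and is at least $\lambda-\max|G'|$ on $X\times T^n$. Its time-one map has no fixed point in $U$. A fixed point outside $U$ is fixed by $\phi_{G'}$, and its loop is homotopic to the corresponding trajectory of $G'$. So there is no 1-periodic trajectory in the class $(0_M,e)$, however large $\lambda$ is.
\end{proof}

Finally we show that Theorem \ref{criterion} detects every stably displaceable set.

\begin{prop}\label{converse}
Let $Y\subset W$ be $k$-stably displaceable. For large $A$, the subset $Y'=Y\times\{0\}\times T^k$ of $W'=W\times(\R/A\Z)^k\times T^k$ satisfies the assumptions of Theorem \ref{criterion}.
\end{prop}

\begin{proof}
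For large $A$, a neighborhood $U$ of $Y'$ is displaced in $W'$ by a smooth Hamiltonian function $G$ supported in the time interval $(0,\frac12)$. Take $f\in C_c^\infty(U)$ equal to $1$ on $Y'$, and $\mu\in C_c^\infty(\frac12,1)$ with integral $1$. Consider
\[H^\lambda(t,x)=G(t,x)-\max|G|+\lambda\bigl(\mu(t)f(x)+1-\mu(t)\bigr),\qquad\lambda\geq0.\]
If a closed trajectory $x$ of $H^\lambda$ had $x(\frac12)\in U$, then $x(0)=x(1)\in U$ and $\phi_G(x(0))=x(\frac12)\in U$, which is impossible. So $f(x(t))=0$ for $t\geq\frac12$, and $\int_0^1\partial_\lambda H^\lambda\,dt=0$ along $x$. We have $H^0\leq0$, and $H^\lambda>0$ on $Y'$ for $\lambda>2\max|G|$. The linear homotopy from $0$ to $H^0$, followed by $H^\lambda$, has the required properties.
\end{proof}

\end{document}
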